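\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\wt{\widetilde}\def\wh{\widehat}\def\ov{\overline}
\def\up{\upharpoonright}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cI{\mathcal I}
\def\cN{\mathcal N}\def\cF{\mathcal F}\def\cA{\mathcal A}
\def\gH{\mathfrak H}\def\gD{\mathfrak D}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bH{\mathbb H}
\def\la{\lambda}\def\eps{\varepsilon}\def\f{\varphi}
\def\G{\Gamma}\def\D{\Delta}\def\Si{\Sigma}\def\La{\Lambda}
\def\CR{\bC\setminus\bR}
\def\Tma{T_{\max}}\def\Tmi{T_{\min}}\def\Tt{\wt T^\tau}
\def\LS{L^2(\Si_\tau)}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
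\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[On eigenfunction expansions of symmetric systems]
{On eigenfunction expansions of first-order symmetric systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Albeverio, Malamud and Mogilevskii on
eigenfunction expansions for a definite symmetric system
$Jy'-B(t)y=\D(t)f(t)$ with a Nevanlinna boundary parameter. The deficiency
indices may be unequal, $n_-\le n_+$, and the minimal relation may be
multivalued. The spectral function is obtained by comparing Green's identity
for two solutions that coincide near the singular endpoint. The exit space
extension is then written down explicitly. One more use of Green's identity
gives an exact formula for the defect in the Parseval equality, and with it the
criterion for the Fourier transform to be isometric. The proof needs no Green
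function, no formula for generalized resolvents and no admissibility theorem.
\end{abstract}
\maketitle

\section{Introduction}
Fix finite-dimensional Hilbert spaces $H$, $\wh H$ and put $H_0=H\oplus\wh H$,
$\bH=H\oplus\wh H\oplus H$. This paper deals with the symmetric system
\begin{equation}\label{sys}
Jy'-B(t)y=\D(t)f(t),\qquad
J=\begin{pmatrix}0&0&-I_H\\0&iI_{\wh H}&0\\I_H&0&0\end{pmatrix},
\end{equation}
on an interval $\cI=[a,b\rangle$, which may or may not contain $b\le\infty$.
The $[\bH]$-valued coefficients $B=B^*$ and $\D\ge0$ are integrable on compact
subintervals of $\cI$. We take the system to be \emph{definite}: a solution of
\begin{equation}\label{hom}
Jy'-B(t)y=\la\D(t)y
\end{equation}
with $\D y=0$ a.e.\ vanishes identically. Let $\Tmi$ and $\Tma$ be the minimal
and maximal relations of \eqref{sys} in $\gH=L^2_\D(\cI)$. The deficiency
indices $n_\pm$ of $\Tmi$ are supposed to satisfy $n_-\le n_+$.

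For Hamiltonian systems ($\wh H=\{0\}$), expansions with a spectral matrix of
size $\dim H$ go back to \cite{DLS88,DLS93,HS98,Kac03}. Albeverio, Malamud and
Mogilevskii \cite{AMM} treated general systems, with a spectral matrix of size
$\dim H_0$. Their proof passes through a boundary triplet and its
$\gamma$-fields, the description of generalized resolvents, the Green function,
and the Stieltjes--Liv\v sic inversion formula as used by \v Straus
\cite{Str}. Their criterion for the Parseval equality is imported from the
admissibility theory of Derkach, Hassi, Malamud and de Snoo
\cite{DHMS00,DHMS09}. Within the same framework the results were later extended
in \cite{Mog13b,Mog14,Mog16}; related treatments are
\cite[Chapter 7]{BHS} and \cite{Der}. Our aim is to prove the main theorems of
\cite{AMM} directly from Green's identity.

We first recall the setting of \cite{AMM}. Fix $\wt U\in[\bH]$ with
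$\wt U^*J\wt U=J$ and write
$\wt Uy(a)=\{\G_{0a}y,\wh\G_ay,\G_{1a}y\}$. At $b$ one has boundary values
$\G_{0b}y\in\cH_+$, $\wh\G_by\in\wh H$, $\G_{1b}y\in\cH_-$, where
$\cH_-\subset\cH_+$ are finite-dimensional spaces that coincide exactly when
$n_+=n_-$ (Section \ref{s:sys}). Let $P_1$ and $P_2$ be the orthoprojectors of
$\cH_+$ onto $\cH_-$ and $\cH_+\ominus\cH_-$. Put
\begin{gather*}
T=\{\{y,f\}\in\Tma:\ \G_{1a}y=0,\ \wh\G_ay=\wh\G_by,\ \G_{0b}y=0,\ \G_{1b}y=0\},\\
\gH_0=\gH\ominus\mul T.
\end{gather*}
A \emph{boundary parameter} $\tau$ is a holomorphic pair $(C_0(\la),C_1(\la))$
as in Definition \ref{d:par}; for $n_+=n_-$ it is an arbitrary Nevanlinna pair.
It gives rise, for $\la\in\CR$, to the boundary value problem
\begin{gather}
Jy'-B(t)y=\la\D(t)y+\D(t)f(t),\qquad y\in\gH,\label{bp1}\\
\G_{1a}y=0,\quad \wh\G_ay=\wh\G_by,\quad
C_0(\la)\G_{0b}y+C_1(\la)\G_{1b}y=0.\label{bp2}
\end{gather}
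Let $\f(\cdot,\la)$ and $\psi(\cdot,\la)$ be the operator solutions of
\eqref{hom} with
\[
\wt U\f(a,\la)=\begin{pmatrix}I_{H_0}\\0\end{pmatrix},\quad
\wt U\psi(a,\la)=\begin{pmatrix}-\frac i2P_{\wh H}\\-P_H\end{pmatrix}
\ :\ H_0\to H_0\oplus H .
\]
The \emph{$m$-function} $m_\tau(\la)\in[H_0]$ is determined by the requirement
that for each $h\in H_0$ the solution $y=(\f m_\tau+\psi)h$ belong to $\gH$ and
satisfy
\begin{equation}\label{mdef}
i(\wh\G_a-\wh\G_b)y=P_{\wh H}h,\qquad C_0(\la)\G_{0b}y+C_1(\la)\G_{1b}y=0 .
\end{equation}
Let $\gH_b$ consist of the $f\in\gH$ that vanish outside a compact subinterval
of $\cI$. The Fourier transform of $f\in\gH_b$ is the entire function
\[
\wh f(\la)=\int_\cI\f^*(t,\ov\la)\D(t)f(t)\,dt .
\]

\begin{theorem}\label{t:1}
The following hold for every boundary parameter $\tau$.

{\rm(1)} Problem \eqref{bp1}, \eqref{bp2} has a unique solution
$y=R_\tau(\la)f$ for each $f\in\gH$. Up to equivalence, $T$ has exactly one
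minimal self-adjoint extension $\Tt$ in a space $\wt\gH\supset\gH$ with
$R_\tau(\la)=P_\gH(\Tt-\la)^{-1}\up\gH$. The $m$-function exists, is unique and
is a Nevanlinna function.

{\rm(2)} Let $E_\tau$ be the spectral measure of $\Tt$. There is exactly one
$[H_0]$-valued distribution function $\Si_\tau$ (the spectral function of the
problem) such that
\begin{equation}\label{spf}
(E_\tau([\alpha,\beta))f,f)=\int_{[\alpha,\beta)}(d\Si_\tau(s)\wh f(s),\wh f(s))
\end{equation}
for all $f\in\gH_b$ and all finite intervals. It is given by
\begin{equation}\label{sti}
\Si_\tau(s)=\lim_{\delta\to+0}\lim_{\eps\to+0}\frac1\pi
\int_{-\delta}^{s-\delta}\im m_\tau(x+i\eps)\,dx .
\end{equation}
The map $f\mapsto\wh f$ extends to a contraction $V:\gH\to\LS$ that vanishes on
$\mul T$, and, with convergence in $\gH$,
\begin{equation}\label{adj}
V^*\omega=\lim_{N\to\infty}\int_{[-N,N]}\f(\cdot,s)\,d\Si_\tau(s)\,\omega(s),
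\qquad\omega\in\LS .
\end{equation}

{\rm(3)} The following conditions are equivalent:
\[
\text{{\rm(i)} $V$ is isometric on $\gH_0$;}\qquad\quad
\text{{\rm(ii)} $\mul\Tt=\mul T$.}
\]
When they hold, each $f\in\gH_0$ is recovered from $\omega=Vf$ by the
right-hand side of \eqref{adj}. Moreover, $V\up\gH_0$ then extends to a unitary
operator from $\wt\gH\ominus\mul\Tt$ onto $\LS$ that carries the operator part
of $\Tt$ into the operator $\La$ of multiplication by $s$. In particular, the
spectral multiplicity is at most $\dim H_0$.
\end{theorem}

\begin{theorem}\label{t:2}
There is a holomorphic function
\begin{equation}\label{M}
M(\la)=\begin{pmatrix}m_0(\la)&M_2(\la)\\M_3(\la)&M_4(\la)\end{pmatrix}
:H_0\oplus\cH_+\to H_0\oplus\cH_-,\qquad\la\in\bC_+,
\end{equation}
such that for every boundary parameter $\tau$ the inverse
$X(\la)=(C_0(\la)-C_1(\la)M_4(\la))^{-1}$ exists and
\begin{equation}\label{lft}
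m_\tau(\la)=m_0(\la)+M_2(\la)X(\la)C_1(\la)M_3(\la).
\end{equation}
Conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{t:1} hold if and only if
\begin{equation}\label{adm}
\begin{gathered}
\lim_{\eta\to+\infty}\tfrac1\eta P_1X(i\eta)C_1(i\eta)=0,\\
\lim_{\eta\to+\infty}\tfrac1\eta(M_4(i\eta)+iP_2)X(i\eta)C_0(i\eta)=0 .
\end{gathered}
\end{equation}
If $n_+=n_-$, then $P_1=I$, $P_2=0$, the function $M$ extends to a Nevanlinna
function, and \eqref{lft} holds on all of $\CR$.
\end{theorem}

For $n_+=n_-$, $\mul T=\{0\}$ and $\wt U=I$ these statements give Theorems 1.1
and 1.2 of \cite{AMM}. As stated, and together with Corollary \ref{c:all}, they
also cover the general versions in \cite[Section 6.3]{AMM}. For unequal indices
a criterion of the type \eqref{adm}, in a slightly different form, is due to
Mogilevskii \cite{Mog13a}, \cite[Section 2]{Mog14}.

The proof rests on three observations.

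$\bullet$ For $f\in\gH_b$, the solution $R_\tau(\la)f$ coincides near $b$ with
$(\f m_\tau+\psi)\wh f(\la)$. When Green's identities for these two functions
are subtracted, the parameter $\tau$ cancels. What remains shows that
$\im(R_\tau f,f)$ and $\im(m_\tau\wh f,\wh f)$ have the same limit on the real
axis. Hence $R_\tau(\la)=V^*(\La-\la)^{-1}V$ (Proposition \ref{p:main}).

$\bullet$ This formula exhibits $\Tt$ as the sum of $\La$ and a purely
multivalued relation on the closure of $\ran(I-V^*V)$. Part (3) of Theorem
\ref{t:1} is read off from this model.

$\bullet$ For $z\in\dom T^*$, Green's identity expresses $\|z\|^2-\|Vz\|^2$
through the boundary values of $z$ (Proposition \ref{p:def}). This gives
\eqref{adm}.

Several ingredients are not ours. The boundary maps and the functions $m_\tau$
and $M$ come from \cite{AMM,Mog12}. The solution vanishing near $b$ in Lemma
\ref{l:split} is the basic device of Krein's method of directing functionals
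\cite{Kre}, adapted to relations by Langer and Textorius \cite{LT84}. Completing
a contraction to an isometry by its defect operator is standard in dilation
theory. Proposition \ref{p:def} is akin to the known link between the linear
term of a $Q$-function and a multivalued part \cite{LT77,DHMS00}. What we
contribute is the comparison argument, the direct computation of the defect,
and the order of the steps, in which the extension is constructed from the
expansion.

Apart from textbook facts, the only result we quote is Proposition
\ref{p:known}, on $\Tmi$ and its indices. The converse of the first assertion
of Theorem \ref{t:1}, that every generalized resolvent of $T$ is some $R_\tau$,
is neither used nor reproved.

\section{Preliminaries}
\subsection{Notations}
Inner products are linear in the first argument, $[\cH]$ is the algebra of
bounded operators on $\cH$, and $P_{\mathcal L}$ is the orthoprojector onto
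$\mathcal L$. For a linear relation $A$ we write
$\mul A=\{g:\{0,g\}\in A\}$. We use the following standard facts
\cite[Chapter 1]{BHS}. If $A$ is closed, then $(\dom A^*)^\perp=\mul A$. If $A$
is also symmetric, then $A^*-\la$ is surjective for $\la\in\bC_\pm$, its kernel
has dimension $n_\pm(A)$, and $\dim(A^*/A)=n_+(A)+n_-(A)$. The spectral measure
of a self-adjoint relation is that of its operator part, extended by zero to
the multivalued part.

A self-adjoint relation $\wt A$ in $\wt\gH\supset\gH$ is \emph{minimal} if
$\gH$ and the spaces $(\wt A-\la)^{-1}\gH$, $\la\in\CR$, have dense span. By the
resolvent identity, the inner products of these spanning vectors are determined
by $P_\gH(\wt A-\la)^{-1}\up\gH$. So two minimal relations with the same
compressed resolvent are \emph{equivalent}, that is, intertwined by a unitary
operator fixing $\gH$ pointwise.

\subsection{Nevanlinna functions and the space $L^2(\Si)$}\label{s:nev}
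A distribution function is a nondecreasing left-continuous matrix function
$\Si$ on $\bR$ with $\Si(0)=0$. Write $d\Si=\Psi\,d\sigma$ with a scalar
measure $\sigma$. Then $L^2(\Si)$ is the Hilbert space of classes of Borel
functions with
$\|\omega\|^2=\int(d\Si\,\omega,\omega):=\int(\Psi\omega,\omega)\,d\sigma<\infty$.
Multiplication by $s$ is self-adjoint in it, and its multiplicity is at most
the size of $\Si$; see \cite[Section XIII.5]{DS}.

A Nevanlinna function is a holomorphic matrix function $\Phi$ on $\CR$ with
$\Phi(\ov\la)=\Phi^*(\la)$ and $\im\Phi\ge0$ on $\bC_+$. We need two
consequences of the Herglotz representation \cite[Appendix A]{BHS}.
\begin{itemize}
\item[(N1)] Formula \eqref{sti}, applied to $\Phi$, defines a distribution
function $\Si$. As $\eps\to+0$, the measures $\pi^{-1}\im\Phi(s+i\eps)\,ds$
converge to $d\Si$ vaguely, that is, on continuous functions of compact
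support.
\item[(N2)] If $\Phi$ is scalar and $|\Phi(\la)|\le c/\im\la$ on $\bC_+$, then
$\Phi(\la)=\int(s-\la)^{-1}d\Si(s)$, and $d\Si$ has mass at most $c$.
\end{itemize}
Recall also that a finite complex measure on $\bR$ is determined by its Cauchy
transform on $\CR$.

\subsection{Symmetric systems}\label{s:sys}
The inner product of $\gH$ is $(f,g)=\int_\cI(\D f,g)_\bH\,dt$. The relation
$\Tma$ consists of the pairs $\{y,f\}\in\gH^2$ for which $y$ has a locally
absolutely continuous representative solving \eqref{sys}. By definiteness the
pair determines this representative, and boundary values always refer to it.
Integration by parts gives
\begin{equation}\label{lag}
(f,z)-(y,g)=[y,z]_b-(Jy(a),z(a)),\qquad[y,z]_b=\lim_{t\uparrow b}(Jy(t),z(t)),
\end{equation}
for $\{y,f\},\{z,g\}\in\Tma$. The relation $\Tmi$ is singled out in $\Tma$ by
the conditions $y(a)=0$ and $[y,z]_b=0$ for all $z$. We write $\cN_\la$ for the
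space of solutions of \eqref{hom} that lie in $\gH$.

\begin{proposition}[\cite{Orc,LM,BHSW,Mog12}]\label{p:known}
$\Tmi$ is closed and symmetric, and $\Tmi^*=\Tma$. The Hermitian form
$-i[\cdot,\cdot]_b$ has finite numbers $\nu_{b+}$ and $\nu_{b-}$ of positive
and negative squares, and
$n_+=\dim H+\nu_{b+}$, $n_-=\dim H_0+\nu_{b-}$.
\end{proposition}

Choose spaces $\cH_-\subset\cH_+$ with $\dim\cH_-=\nu_{b-}$ and
$\dim\cH_+=\nu_{b+}-\dim\wh H$; this is possible because $n_-\le n_+$. Then
\begin{equation}\label{ind}
n_\pm=\dim H_0+\dim\cH_\pm .
\end{equation}
On $\cK=\cH_+\oplus\cH_-$ put
\[
J_b\{k_0,k_1\}=\{iP_2k_0-k_1,\,P_1k_0\},\qquad q(k)=\tfrac i2(J_bk,k).
\]
Here $J_b^*=J_b^{-1}=-J_b$, and the real form $q$ has $\dim\cH_-$ positive and
$\dim\cH_+$ negative squares. By the law of inertia there are linear maps
$\G y=\{\G_{0b}y,\G_{1b}y\}\in\cK$ and $\wh\G_by\in\wh H$ on $\Tma$, jointly
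surjective, such that
\begin{equation}\label{form}
[y,z]_b=(J_b\G y,\G z)+i(\wh\G_by,\wh\G_bz).
\end{equation}
Any such maps may be used. Since the right-hand side is nondegenerate, $\G y$
and $\wh\G_by$ both vanish exactly when $[y,z]_b=0$ for all $z$.

In \cite{AMM} the spaces $\cH_+$ and $\cH_-$ are called $\wt\cH_b$ and $\cH_b$.
There the last two block rows of $\wt U$ are prescribed first; they can always
be completed, by Witt's theorem.

\subsection{Holomorphic operator pairs}
\begin{definition}\label{d:par}
A boundary parameter $\tau$ is a holomorphic family of surjections
$C(\la)=(C_0(\la),C_1(\la)):\cK\to\cH_\pm$, $\la\in\bC_\pm$, such that
\[
\im\la\cdot iC(\la)J_bC^*(\la)\le0,\qquad C(\la)J_bC^*(\ov\la)=0,
\qquad\la\in\CR .
\]
We put $\tau(\la)=\ker C(\la)$.
\end{definition}
Written out in blocks, these are the conditions on the class
$\wt R(\wt\cH_b,\cH_b)$ in \cite[Section 2.2]{AMM}, where the pair in $\bC_-$
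is called $(D_0,D_1)$. One example is the parameter $\tau_0$ with $C(\la)k=k_0$
in $\bC_+$ and $C(\la)k=P_1k_0$ in $\bC_-$.

\begin{lemma}\label{l:par}
If $k\in\tau(\la)$ and $l\in\tau(\ov\la)$, then $\im\la\cdot q(k)\ge0$ and
$(J_bk,l)=0$.
\end{lemma}
\begin{proof}
The range of $J_bC^*(\ov\la)$ lies in $\tau(\la)$ and has the same dimension.
So $k=J_bC^*(\ov\la)x$ for some $x$. Then
$2q(k)=(iC(\ov\la)J_bC^*(\ov\la)x,x)$ and $(J_bk,l)=-(x,C(\ov\la)l)=0$.
\end{proof}

\section{$L^2_\D$-solutions of boundary value problems}
Define two $H_0$-valued maps on $\Tma$ by
\[
G_0y=-\G_{1a}y+i(\wh\G_a-\wh\G_b)y,\qquad
G_1y=\G_{0a}y+\tfrac12(\wh\G_a+\wh\G_b)y .
\]
Conditions \eqref{bp2} then read $G_0y=0$, $\G y\in\tau(\la)$, and $T$ is given
by $G_0y=0$, $\G y=0$. Substituting \eqref{form} and
$(Jy(a),z(a))=(J\wt Uy(a),\wt Uz(a))$ into \eqref{lag}, we get Green's identity
\begin{equation}\label{green}
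(f,z)-(y,g)=(G_1y,G_0z)-(G_0y,G_1z)+(J_b\G y,\G z).
\end{equation}
In particular, every solution $y$ of \eqref{bp1} satisfies
\begin{equation}\label{energy}
\im\la\,\|y\|^2+q(\G y)=\im(y,f)+\im(G_1y,G_0y).
\end{equation}

\begin{lemma}\label{l:bv}
The map $(G_0,G_1,\G):\Tma\to H_0\oplus H_0\oplus\cK$ is bounded and
surjective. The relation $T$ is closed and symmetric, $T^*=\ker G_0$, and $\G$
maps $T^*$ onto $\cK$.
\end{lemma}
\begin{proof}
The kernel of the map is $\Tmi$. It is closed, and by \eqref{ind} its
codimension is $n_++n_-=2\dim H_0+\dim\cK$. This proves the first statement.
Since $T\supset\Tmi$, we have $T^*\subset\Tma$. Since $G_1$ maps $T$ onto
$H_0$, identity \eqref{green} gives $T^*=\ker G_0$. The rest follows.
\end{proof}

\begin{proposition}\label{p:solv}
For $\la\in\bC_\pm$ the operator
\[
\cA(\la):\Tma\to\gH\oplus H_0\oplus\cH_\pm,\qquad
\cA(\la)\{y,g\}=\{g-\la y,\ G_0y,\ C(\la)\G y\},
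\]
has a bounded inverse, which is holomorphic in $\la$.
\end{proposition}
\begin{proof}
If $\cA(\la)\{y,g\}=0$, then $\im\la\,\|y\|^2+q(\G y)=0$ by \eqref{energy}. The
two terms cannot have opposite signs (Lemma \ref{l:par}), so $\{y,g\}=0$. The
first component of $\cA(\la)$ is onto $\gH$, and its kernel has dimension
$n_\pm$. The other two components map this kernel injectively into
$H_0\oplus\cH_\pm$, hence onto it by \eqref{ind}. Thus the bounded holomorphic
family $\cA(\la)$ is bijective, and the claim follows.
\end{proof}

Write the solution $y$ with data $\{f,h,0\}$ as
$y=R_\tau(\la)f+v_\tau(\la)h$. Thus $R_\tau(\la)f$ is the unique solution of
\eqref{bp1}, \eqref{bp2}, and $v_\tau(\la)h$ is the unique $y\in\cN_\la$ with
$G_0y=h$ and $\G y\in\tau(\la)$.

\section{$m$-functions}
\begin{proposition}\label{p:m}
The $m$-function exists, is unique, and equals $m_\tau(\la)=G_1v_\tau(\la)$. It
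is a Nevanlinna function, and $R_\tau(\ov\la)=R_\tau^*(\la)$. For
$y=R_\tau(\la)f$ and $w=v_\tau(\la)h$ one has
\begin{align}
\im(R_\tau(\la)f,f)&=\im\la\,\|y\|^2+q(\G y),\label{eR}\\
\im(m_\tau(\la)h,h)&=\im\la\,\|w\|^2+q(\G w).\label{em}
\end{align}
\end{proposition}
\begin{proof}
For any $y$ in the domain of $\Tma$, the definitions of $G_0$ and $G_1$ give
\[
\wt Uy(a)=\{G_1y-\tfrac i2P_{\wh H}G_0y,\ -P_HG_0y\}\in H_0\oplus H .
\]
Hence $v_\tau=\f\,G_1v_\tau+\psi$, and $v_\tau h$ satisfies \eqref{mdef}.
Conversely, if $y=(\f m+\psi)h\in\gH$ satisfies \eqref{mdef}, then $G_0y=h$, so
$y=v_\tau h$ and $m=G_1v_\tau$.

Equalities \eqref{eR} and \eqref{em} are cases of \eqref{energy}. The second
shows that $\im m_\tau\ge0$ on $\bC_+$, and holomorphy comes from Proposition
\ref{p:solv}. Finally, let $y$ and $y_*$ be the solutions with data $\{f,h,0\}$
at $\la$ and $\{f_*,h_*,0\}$ at $\ov\la$. By \eqref{green} and Lemma
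\ref{l:par},
\[
(f,y_*)-(y,f_*)=(G_1y,h_*)-(h,G_1y_*).
\]
The choices $h=h_*=0$ and $f=f_*=0$ give the two symmetry relations.
\end{proof}

Let $\la\in\bC_+$; if $n_+=n_-$, let $\la$ be any nonreal number. By
Proposition \ref{p:solv} for $\tau_0$, the map $y\mapsto\{G_0y,\G_{0b}y\}$ is a
bijection of $\cN_\la$ onto $H_0\oplus\cH_+$. So the equality
\begin{equation}\label{Mdef}
M(\la)\{G_0y,\G_{0b}y\}=\{G_1y,-\G_{1b}y\},\qquad y\in\cN_\la,
\end{equation}
defines a holomorphic function of the form \eqref{M}.

\begin{proposition}\label{p:lft}
For these $\la$ the operator $C_0(\la)-C_1(\la)M_4(\la)$ is invertible and
\eqref{lft} holds. If $n_+=n_-$, then $M$ is a Nevanlinna function.
\end{proposition}
\begin{proof}
Let $y\in\cN_\la$, $h=G_0y$ and $\xi=\G_{0b}y$. By \eqref{Mdef},
\begin{equation}\label{CG}
C\G y=(C_0-C_1M_4)\xi-C_1M_3h,\qquad G_1y=m_0h+M_2\xi .
\end{equation}
If $h=0$ and $(C_0-C_1M_4)\xi=0$, then $y=0$ by Proposition \ref{p:solv}, and so
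$\xi=0$. Thus $C_0-C_1M_4$ is an invertible operator in $\cH_+$. For
$y=v_\tau h$ the first equality in \eqref{CG} gives $\xi=XC_1M_3h$, and the
second becomes \eqref{lft}.

If $n_+=n_-$, then for $y\in\cN_\la$ and $y_*\in\cN_\mu$ identity \eqref{green}
reads
\begin{equation}\label{Mid}
(\la-\ov\mu)(y,y_*)=(M(\la)x,x_*)-(x,M(\mu)x_*),
\end{equation}
where $x=\{G_0y,\G_{0b}y\}$ and $x_*=\{G_0y_*,\G_{0b}y_*\}$. It remains to take
$\mu=\ov\la$ and $\mu=\la$.
\end{proof}

\section{Spectral functions}
From now on $\Si_\tau$ denotes the distribution function \eqref{sti}.

\subsection{The Fourier transform}
Let $\cF\subset\gH_b$ be the countable set of functions $\chi_{[a,\beta]}e$,
where $\beta\in\cI$ is rational and $e$ runs over a basis of $\bH$.

\begin{lemma}\label{l:span}
For every $s\in\bR$ the vectors $\wh f(s)$, $f\in\cF$, span $H_0$.
\end{lemma}
\begin{proof}
If $h$ is orthogonal to all of them, then $\int_a^\beta\D(t)\f(t,s)h\,dt=0$ for
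all rational $\beta\in\cI$. Hence $\D\f(\cdot,s)h=0$ a.e., and $h=0$ by
definiteness.
\end{proof}

\begin{lemma}\label{l:split}
For $f\in\gH_b$ and $\la\in\CR$,
\[
R_\tau(\la)f=v_\tau(\la)\wh f(\la)+z_\la ,
\]
where $\G z_\la=0$ and $\|z_\la\|$ is bounded on bounded sets of $\la$.
\end{lemma}
\begin{proof}
Let $f$ vanish outside $[a,\beta]\subset\cI$. For $\la\in\bC$ let $z_\la$ solve
the equation in \eqref{bp1} with $z_\la(\beta)=0$. It is jointly continuous in
$t$ and $\la$, and vanishes for $t\ge\beta$. So $\|z_\la\|$ is locally bounded
on $\bC$, $\G z_\la=0$ and $\wh\G_bz_\la=0$. For $h\in H_0$ the derivative of
$(Jz_\la,\f(\cdot,\ov\la)h)_\bH$ is $(\D f,\f(\cdot,\ov\la)h)_\bH$. Integrating
over $[a,\beta]$ gives
\[
(\wh f(\la),h)=-(Jz_\la(a),\f(a,\ov\la)h)
=(\G_{1a}z_\la-i\wh\G_az_\la,h)=-(G_0z_\la,h).
\]
Therefore $z_\la+v_\tau(\la)\wh f(\la)$ solves \eqref{bp1}, \eqref{bp2}.
\end{proof}

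\begin{proposition}\label{p:main}
The map $f\mapsto\wh f$ extends to a contraction $V:\gH\to\LS$, and
\begin{equation}\label{res}
R_\tau(\la)=V^*(\La-\la)^{-1}V,\qquad\la\in\CR .
\end{equation}
\end{proposition}
\begin{proof}
Let $f\in\gH_b$ and $\la=s+i\eps\in\bC_+$. Put $y=R_\tau(\la)f$ and
$r(\la)=(y,f)$. By \eqref{eR} and Lemma \ref{l:par},
\[
\eps\|y\|^2\le\im r(\la)\le\|y\|\,\|f\| .
\]
Hence $|r(\la)|\le\|f\|^2/\eps$. By (N2), $r$ is the Cauchy transform of a
positive measure $\mu$ with $\mu(\bR)\le\|f\|^2$.

The solution $w=v_\tau(\la)\wh f(\la)=y-z_\la$ has $\G w=\G y$. So the terms
with $q$ cancel when \eqref{eR} is subtracted from \eqref{em}, and
\begin{equation}\label{comp}
\begin{split}
\bigl|\im(m_\tau(\la)\wh f(\la),\wh f(\la))-\im r(\la)\bigr|
&=\eps\,\bigl|\,\|y-z_\la\|^2-\|y\|^2\bigr|\\
&\le2\eps\|y\|\,\|z_\la\|+\eps\|z_\la\|^2\\
&\le\sqrt\eps\,\im r(\la)+(\sqrt\eps+\eps)\|z_\la\|^2 .
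\end{split}
\end{equation}
Since $\int_\bR\im r(s+i\eps)\,ds=\pi\mu(\bR)$, the right-hand side tends to
zero in $L^1_{\rm loc}(ds)$ as $\eps\to+0$.

By (N1), $\pi^{-1}\im r(s+i\eps)\,ds$ converges vaguely to $\mu$. The
nonnegative matrix measures $\pi^{-1}\im m_\tau(s+i\eps)\,ds$ converge vaguely
to $d\Si_\tau$, and so have bounded mass on each compact set. Also
$\wh f(s+i\eps)\to\wh f(s)$ locally uniformly. Thus \eqref{comp} gives
\[
d\mu(s)=(d\Si_\tau(s)\wh f(s),\wh f(s)).
\]
Consequently $\|\wh f\|^2=\mu(\bR)\le\|f\|^2$ and
$(R_\tau(\la)f,f)=((\La-\la)^{-1}\wh f,\wh f)$. Polarization and the density of
$\gH_b$ yield \eqref{res} on $\bC_+$, and taking adjoints yields it on $\bC_-$.
\end{proof}

\subsection{The exit space extension}
Let $D=(I-V^*V)^{1/2}$ and let $\gD$ be the closure of $\ran D$. Put
\[
\wt\gH=\LS\oplus\gD,\qquad jf=\{Vf,Df\},\quad f\in\gH .
\]
The map $j$ is an isometry, and we regard $\gH$ as the subspace $j\gH$ of
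$\wt\gH$. Define $\Tt$ as the self-adjoint relation in $\wt\gH$ with operator
part $\La$ and multivalued part $\{0\}\oplus\gD$. Its resolvent is
$\wt R(\la)=(\La-\la)^{-1}\oplus0$.

\begin{proof}[Proof of Theorem \ref{t:1}]
(1) By \eqref{res}, $j^*\wt R(\la)j=R_\tau(\la)$. In view of Propositions
\ref{p:solv} and \ref{p:m}, it remains to show that $\Tt$ extends $T$ and is
minimal.

Let $\{z,g\}\in T$ and $f=g-iz$. Then $R_\tau(i)f=z$, and since $(z,g)$ is
real,
\[
\|\wt R(i)jf\|^2=\im(\wt R(i)jf,jf)=\im(z,g-iz)=\|z\|^2 .
\]
So $\wt R(i)jf$ has the same norm as its projection $jz$ onto $j\gH$, and hence
equals $jz$. This means that $\{jz,jg\}\in\Tt$.

Now let $\{\omega,d\}$ be orthogonal to $j\gH$ and to all $\wt R(\la)j\gH$.
Write $d\Si_\tau=\Psi\,d\sigma$. For $f\in\cF$ the finite measure
$(\Psi\wh f,\omega)\,d\sigma$ has zero Cauchy transform, so
$(\wh f(s),\Psi(s)\omega(s))=0$ $\sigma$-a.e. As $\cF$ is countable, Lemma
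\ref{l:span} gives $\Psi\omega=0$ a.e., that is, $\omega=0$ in $\LS$. Then
$d\perp\ran D$, so $d=0$.

(2) In our model $E_\tau(\delta)jf=\{\chi_\delta Vf,0\}$, which gives
\eqref{spf}. Suppose that $\Si'$ also satisfies \eqref{spf}. Let $\Psi$ and
$\Psi'$ be the densities of $d\Si_\tau$ and $d\Si'$ with respect to
$\tr(d\Si_\tau+d\Si')$. By polarization,
$((\Psi-\Psi')\wh f,\wh g)=0$ a.e.\ for all $f,g\in\cF$. Lemma \ref{l:span}
gives $\Si'=\Si_\tau$. The inclusion $j\mul T\subset\mul\Tt$ shows that $V$
vanishes on $\mul T$.

If $\omega\in\LS$ has compact support, then
$y(t)=\int\f(t,s)\,d\Si_\tau(s)\omega(s)$ is continuous. By Fubini's theorem,
\[
\int_\cI(\D y,f)_\bH\,dt=(\omega,\wh f)=(V^*\omega,f),\qquad f\in\cF .
\]
Hence $\D(y-V^*\omega)=0$ a.e. Formula \eqref{adj} follows by continuity of
$V^*$.

(3) The self-adjoint operator $D$ is the identity on $\mul T$. Therefore
\[
j\mul T=\{0\}\oplus\mul T,\qquad \gD=\mul T\oplus\ov{D\gH_0}.
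\]
So (ii) means that $D\gH_0=\{0\}$. Since $\|Df\|^2=\|f\|^2-\|Vf\|^2$, this is
(i). In that case $V^*Vf=f$ and $jf=\{Vf,0\}$ for $f\in\gH_0$. The first
equality is the inversion formula. The second shows that
$\{\omega,0\}\mapsto\omega$ is the required unitary operator.
\end{proof}

\subsection{The defect in the Parseval equality}
\begin{proposition}\label{p:def}
Let $\{z,g\}\in T^*$, $\G z=k=\{k_0,k_1\}$ and $\xi(\la)=X(\la)C(\la)k$. Then
\begin{equation}\label{def}
\|z\|^2-\|Vz\|^2=\lim_{\eta\to+\infty}\frac1{i\eta}
\Bigl[\bigl((M_4(i\eta)+iP_2)\xi(i\eta),k_0\bigr)+\bigl(\xi(i\eta),k_1\bigr)\Bigr].
\end{equation}
\end{proposition}
\begin{proof}
Put $\la=i\eta$ and $u=z-R_\tau(\la)(g-\la z)$. Then $u\in\cN_\la$, $G_0u=0$ and
$C(\la)\G u=C(\la)k$. By \eqref{CG} and \eqref{Mdef},
$\G u=\{\xi,-M_4\xi\}$. Green's identity for $\{u,\la u\}$ and $\{z,g\}$ gives
\[
\la(u,z)-(u,g)=(J_b\G u,k)=((M_4+iP_2)\xi,k_0)+(\xi,k_1).
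\]
As $\eta\to+\infty$, the operator $\la(\La-\la)^{-1}$ tends strongly to $-I$.
Hence, by \eqref{res}, $u\to z-V^*Vz$ in $\gH$. Dividing by $\la$ and passing
to the limit, we obtain \eqref{def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Proposition \ref{p:lft}, only the criterion \eqref{adm} remains. Since
$\dom T^*$ is dense in $\gH_0$, condition (i) says that $Dz=0$ for all
$\{z,g\}\in T^*$. By Lemma \ref{l:bv}, $\G$ maps $T^*$ onto $\cK$. So it
suffices to test the elements with $k_0=0$ and those with $k_1=0$, and the
other component is then arbitrary. By \eqref{def}, condition (i) is therefore
equivalent to
\[
\tfrac1\eta(XC_1k_1,k_1)\to0\quad(k_1\in\cH_-),\qquad
\tfrac1\eta((M_4+iP_2)XC_0k_0,k_0)\to0\quad(k_0\in\cH_+)
\]
along $\la=i\eta$. The spaces are finite-dimensional, so polarization turns
this into \eqref{adm}.
\end{proof}

If $n_+=n_-$, the same proofs work with $\eta\to-\infty$. The main theorems are
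now proved. We add the complementary statements of \cite[Section 6.3]{AMM}.

\begin{corollary}\label{c:all}
{\rm(1)} $V$ maps $\gH_0$ unitarily onto $\LS$ if and only if {\rm(ii)} holds,
$n_+=n_-$, and $\tau(\la)$ is a constant self-adjoint relation in $\cH_-$.

{\rm(2)} Condition {\rm(i)} holds for every $\tau$ if and only if
$\mul T^*=\mul T$.

{\rm(3)} If $n_+=n_-$, then $\mul T^*=\mul T$ if and only if, as
$\eta\to+\infty$,
\[
\tfrac1\eta M_4(i\eta)\to0\quad\text{and}\quad
\eta\im(M_4(i\eta)h,h)\to+\infty\quad(0\ne h\in\cH_-).
\]
\end{corollary}
\begin{proof}
(1) Under (ii), the model shows that $V\gH_0=\LS$ exactly when $\wt\gH=\gH$.
Put $T_\la=\{\{y,g\}\in T^*:\G y\in\tau(\la)\}$. Then
$R_\tau(\la)=(T_\la-\la)^{-1}$, $T_\la^*=T_{\ov\la}$ and $\G T_\la=\tau(\la)$.
By uniqueness of the minimal extension, $\wt\gH=\gH$ if and only if $T_\la$, or
equivalently $\tau(\la)$, is constant on $\CR$. In that case $\Tt=T_\la$. Since
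$\dim\tau(\la)=\dim\cH_\mp$ for $\la\in\bC_\pm$, constancy forces
$\cH_+=\cH_-$, and Lemma \ref{l:par} then shows that $\tau(\la)$ is
self-adjoint.

(2) If $\mul T^*=\mul T$, then $\dom T$ is dense in $\gH_0$, and $D$ vanishes
on $\dom T$ by \eqref{def}. Otherwise there is $\{z,g\}\in T^*$ with $\|z\|=0$
and $0\ne g\in\gH_0$. By \eqref{green}, $q(\G z)=0$. Include $\G z$ in a
maximal $q$-nonnegative subspace $\theta\subset\cK$. Then
$\dim\theta=\dim\cH_-$, and $q\le0$ on $J_b\theta^\perp$. Constant surjections
with kernel $\theta$ in $\bC_+$ and kernel $J_b\theta^\perp$ in $\bC_-$ form a
boundary parameter. For it $R_\tau(i)g=0$, so $Vg=0$ by \eqref{res}, and (i)
fails.

(3) Let $A_0=\wt T^{\tau_0}$, the restriction of $T^*$ given by $\G_{0b}y=0$.
By \eqref{adm}, the first condition says that $\mul A_0=\mul T$. We show that
the second says that $\mul T^*=\mul A_0$. Let $u_\eta\in\cN_{i\eta}$ satisfy
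$G_0u_\eta=0$ and $\G_{0b}u_\eta=h$. By \eqref{Mid},
$\eta\im(M_4(i\eta)h,h)=\|\eta u_\eta\|^2$. If this stays bounded along some
sequence $\eta\to+\infty$, then a weak limit point of
$\{u_\eta,i\eta u_\eta\}$ is a pair $\{z,g\}\in T^*$ with $\|z\|=0$ and
$\G_{0b}z=h$. Conversely, given such a pair, we have
$u_\eta=z-R_{\tau_0}(i\eta)g$, so $\|\eta u_\eta\|\le\|g\|$. Such a pair exists
for some $h\neq0$ exactly when $\mul T^*\ne\mul A_0$.
\end{proof}

\subsection{Example}
Let $H=\bC$, $\wh H=\{0\}$, $\cI=[0,2]$, $B=0$, $\wt U=I$ and $\G y=y(2)$. Let
$\D=\operatorname{diag}(0,1)$ on $[0,1]$ and $\D=\operatorname{diag}(1,0)$ on
$(1,2]$. This system is definite. The space $\gH_0$ is spanned by the constant
function $z=\{1,0\}$, for which $\|z\|=1$, $\wh z\equiv1$ and
$\G z=\{1,0\}$. Take $C(\la)=(c\la,-1)$ with $c\ge0$. Solving \eqref{hom} gives
\[
M_4(\la)=\la,\qquad m_\tau(\la)=\la-\frac1{(1+c)\la}.
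\]
So $d\Si_\tau$ is a single mass $(1+c)^{-1}$ at the origin, and
$\|z\|^2-\|Vz\|^2=c/(1+c)$. On the other hand $\xi(\la)\equiv c/(1+c)$, and the
right-hand side of \eqref{def} has the same value. The Parseval equality holds
on $\gH_0$ only for $c=0$.

\end{document}
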